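\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\head}[1]{\par\vspace{.5cm}\noindent{\bf #1}\par\nopagebreak\smallskip}
\newcommand{\MD}{{\cal M}}
\newcommand{\Ot}{\widetilde{\cal O}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Daisy and superdaisy resummation to all orders,\\
with a non-perturbative error bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that, in four-dimensional $\phi^4$ theory at finite temperature,
resummation with a gap equation taken in the infrared limit reproduces the
exact effective potential to any prescribed order. One constant mass $M$
dresses all Matsubara modes, and logarithms and overlapping momenta are
kept. At $L$ loops the resummed tadpole differs from the one defined by the
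functional integral by at most $\phi M^2(\lambda+\lambda T/M)^{L+1}$, up to a
constant and a power of $|\log\lambda|$. The bound holds at weak coupling, in
both phases and with no high-temperature expansion. It is uniform for lattice
cutoffs up to any power of $1/\lambda$ times $M$. It applies down to a relative
distance $\lambda^{1-\varepsilon}$ from the transition, and it proves the
relation $T_c^2=4\mu^2/\lambda$ to that accuracy, up to lattice artifacts.
\end{abstract}

Predictions for electroweak baryogenesis, and for gravitational waves from
the early universe, start from the effective potential at finite temperature.
Its loop expansion is spoiled in the infrared (IR) near a phase transition,
and the usual cure is to sum daisy and superdaisy diagrams into a thermal
mass \cite{W,P,AE}. Quir\'os \cite{Q} studied the prescription in which this
mass solves a gap equation at zero momentum, and checked its combinatorics
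through three loops (four at $\phi=0$). He found it consistent if only zero
modes are dressed and the logarithms from self-energies and overlapping
momenta are dropped. He concluded that, apart from partial dressings, improving
the other modes calls for the momentum-dependent gap equation. Gap-equation
methods have since been made complete at two loops and at all temperatures
\cite{BBH,HPD,LWZ}, and dimensional reduction has been taken to three loops
\cite{DR}. In these works accuracy is assessed by counting the omitted
diagrams, or by comparing with simulations. In this note we carry the IR gap
equation to all orders and bound its distance from the {\em exact} potential.
To our knowledge no such bound was available at any order.

We consider one real scalar field with the action
\begin{equation}
S=\sum_{x\in\Omega}\Big[\tfrac12\Phi_x(-\Delta\Phi)_x+\tfrac12m_0^2\Phi_x^2
+\tfrac{\lambda}{4}\Phi_x^4-h\Phi_x\Big].
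\end{equation}
Here $\Omega$ is a periodic four-dimensional lattice with even sides, $\Delta$
is the nearest-neighbour Laplacian, and the lattice spacing is the unit of
length. The time side is $1/T$ and the spatial sides tend to infinity; at $T=0$
all four do. With $Z=\int d\Phi\,e^{-S}$, the exact effective potential is
\begin{equation}
V(\phi)=\sup_h\,[h\phi-w(h)],\qquad w(h)=\lim_\Omega|\Omega|^{-1}\log Z .
\end{equation}
We use two classical facts.
\begin{enumerate}
\item[(a)] For $h\ge0$ the Griffiths inequalities hold: monomials in $\Phi$
have non-negative expectations and covariances. So does the GHS inequality
$\av{\Phi_x;\Phi_y;\Phi_z}\le0$ for the connected three-point function. Both
allow site-dependent masses. Moreover $w$ is analytic for $h>0$ \cite{SG}.
\item[(b)] Gaussian domination \cite{FSS}: for any $h$, and any $f$ with
$\sum_xf_x=0$, one has
$\av{e^{(f,\Phi)}}\le\exp\frac12(f,(-\Delta)^{-1}f)$.
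\end{enumerate}
Let $v=w'(0^+)$ be the order parameter. The function $V$ is even and is
constant on $[-v,v]$. For $\phi>v$, $V'$ is the inverse of $w'$. By (a) it is
positive, smooth and convex there, and $V'(v^+)=0$. We renormalize the mass at
zero temperature,
\begin{equation}
m_0^2=m_c^2(\lambda)-\mu^2 ,\label{mu}
\end{equation}
where $m_c^2$ is the exact bare mass below which $v>0$ at $T=0$.

The resummed expansion is defined as follows. Put $\Phi=\phi+\eta$ and give
every mode the propagator $C(k)=1/(\hat k^2+M^2)$, where $\hat k^2$ is the
symbol of $-\Delta$. The vertices are $\lambda\phi\eta^3+\lambda\eta^4/4$,
together with counterterms $j_\ell\eta+r_\ell\eta^2/2$ that count as $\ell$
loops. Choose $j_\ell$ and $r_\ell$ so that the one-particle irreducible
tadpole, and the self-energy at zero four-momentum, vanish order by order. Set
\begin{equation}
\Pi_\ell(\phi,M,T)=c_\ell\lambda^\ell-r_\ell,\qquad
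J_\ell(\phi,M,T)=c_\ell\lambda^\ell\phi-j_\ell ,\label{PiJ}
\end{equation}
where $\sum c_\ell\lambda^\ell$ is the formal bare mass of the massless theory
at $T=0$ (see Lemma \ref{crit}). Thus $\Pi_\ell$ and $J_\ell$ are finite sums of
$\ell$-loop diagrams, in which every self-energy insertion is subtracted at
zero momentum. The $L$-loop gap equation is $D_L=0$ and the $L$-loop tadpole
is $h_L$, where
\begin{equation}
D_L=M^2+\mu^2-3\lambda\phi^2-\sum_{\ell=1}^L\Pi_\ell,\qquad
h_L=-\mu^2\phi+\lambda\phi^3+\sum_{\ell=1}^LJ_\ell .\label{gap}
\end{equation}

The expansion parameter is
\begin{equation}
b=\lambda+\beta,\qquad \beta=\lambda T/M .
\end{equation}
Fix $\kappa\ge1$, as large as desired. We call $(\phi,M,T)$, with $\phi\ge0$,
{\em admissible} if
\begin{equation}
M_*\le M\le1,\qquad\lambda\phi^2\le2M^2,\qquad
M_*\equiv\max(\lambda^\kappa,\ \lambda^{1-1/\kappa}T).\label{adm}
\end{equation}
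The cutoff is then at most $\lambda^{-\kappa}M$, and $b\le2\lambda^{1/\kappa}$.
The daisy parameter $\alpha=\lambda T^2/M^2$ may be large.

We write $X\lesssim Y$ for $|X|\le AY$. We write $X\prec Y$, or $X=\Ot(Y)$, for
$|X|\le A|\log\lambda|^AY$. All statements are for $\lambda\le1/A$. The constant
$A$ may depend on $\kappa$, on fixed indices such as $L$, and on the constants
in the hypotheses. It never depends on $\lambda,\mu^2,\phi,M$ or $T$.

\begin{theorem}\label{main}
Let $L\ge1$, let $\phi>v$, and let $(\phi,M,T)$ be admissible. Suppose that $M$
solves the gap equation, or only that $D_L\prec M^2b^L$. Then
\begin{equation}
V'(\phi)=h_L+\Ot\big(\phi M^2b^{L+1}\big).\label{V1}
\end{equation}
If also $\phi\ge v+\lambda^\kappa$, then
\begin{equation}
V''(\phi)=M^2+\Ot\big(|D_L|+M^2b^{L+1}\big).\label{V2}
\end{equation}
\end{theorem}

We first display the lowest orders. We then bound the general order, and after
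that the non-perturbative remainder. Theorem \ref{phase} will locate $v$ and
show that the gap equation has an admissible solution.

\head{One-loop}

Let $\int_k$ denote the thermal sum-integral over the Brillouin zone, and put
\[
I=\int_kC(k),\qquad B(k)=\int_{k'}C(k')C(k+k'),\qquad H=\int_kC(k)B(k).
\]
A subscript $0$ means $M=T=0$. Then $c_1=-3I_0$ and
\begin{equation}
\Pi_1=3\lambda(I-I_0)-18\lambda^2\phi^2B(0),\qquad J_1=3\lambda\phi(I-I_0).
\end{equation}
With $I-I_0\simeq T^2/12-TM/4\pi$ and $B(0)\simeq T/8\pi M$, the equation
$D_1=0$ becomes the gap equation of \cite{Q}. We define the Debye mass by
\begin{equation}
\MD^2(\phi)=\MD_0^2+3\lambda\phi^2,\qquad\MD_0^2=-\mu^2+\Pi_T,\qquad
\Pi_T=3\lambda\,(I|_{M=0}-I_0).
\end{equation}
The massless propagator on $\mathbb Z^4$ is $1/(4\pi^2y^2)+O(|y|^{-4})$. Summing
it over thermal images gives $\Pi_T=\frac14\lambda T^2[1+O(T^2)]$.

Our estimates use the heat kernel $g_t=e^{t\Delta}$ on $\mathbb Z^4$ and its
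thermal version $g^T_t(y)=\sum_{m\in\mathbb Z}g_t(y+m\hat0/T)$, where $\hat0$ is
the unit time vector. The kernel $g_t$ is positive and has unit sum.
Integration by parts in its Fourier integral gives, for every $q$ and for
lattice differences of any order $a$,
\begin{equation}
\nabla^ag_t(y)\lesssim(1+t)^{-2-a/2}\Big(1+\frac{|y|}{\sqrt{1+t}}\Big)^{-q},
\qquad g_t^T(y)\lesssim\frac{1+T\sqrt{1+t}}{(1+t)^2}.\label{heat}
\end{equation}
Hence $I|_{M=0}-I=\int_0^\infty(1-e^{-tM^2})g^T_t(0)\,dt\prec M^2+TM$ and
$B(0)=\int_0^\infty te^{-tM^2}g_t^T(0)\,dt\prec1+T/M$. For admissible parameters
this gives
\begin{equation}
\Pi_1=\Pi_T+\Ot(M^2b),\qquad J_1=\phi\,\Pi_T+\Ot(\phi M^2b).\label{one}
\end{equation}

\head{Two-loop}

At the next order $c_2=6H_0$ and
\begin{equation}
J_2=-6\lambda^2\phi\,(H-H_0)+54\lambda^3\phi^3\int_kC(k)^2\,[B(k)-B(0)].
\label{two}
\end{equation}
The last term restores the momentum dependence that the IR limit left out of
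the gap equation. At higher orders such subtracted insertions are nested, they
sit on non-zero modes, and they mix with quadratic divergences. We must show
that each loop nevertheless costs a factor $b$.

\head{All-loop}

We generate the diagrams with Polchinski's equation \cite{Pol}. As in
\cite{KMR}, we compare the thermal flow with a zero-temperature one. Here the
reference theory is massless, so that the bounds are uniform in $T/M$.

Let $\dot C_t=e^{-t(-\Delta+M^2)}$. Given an interaction $U$, let $e^{-U_t}$ be
the convolution of $e^{-U}$ with the Gaussian measure of covariance
$\int_0^t\dot C_s\,ds$. The gradient $F_t=\nabla U_t$ obeys ${\cal H}_t[F]=0$,
where
\begin{equation}
{\cal H}_t[F]=\partial_tF-\frac12\sum_{y,z}\dot C_t(y-z)\,\partial_y\partial_zF
+\sum_{y,z}\partial_yF\;\dot C_t(y-z)\,F_z\label{pol}
\end{equation}
and $\partial_y=\partial/\partial\eta_y$. We expand formally in loops and in
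fields,
\begin{equation}
F_t(\eta)_x\sim\sum_{\ell,n}\ \sum_{y_i\in\mathbb Z^4}
K_t^{\ell,n}(y_1,\dots,y_n)\,\eta_{x+y_1}\cdots\eta_{x+y_n},\label{formal}
\end{equation}
with symmetric kernels and with $\eta$ extended periodically. In infinite
spatial volume,
\begin{equation}
\partial_tK^{\ell,n}={\cal A}_t[K^{\ell-1,n+2}]
-\sum_{\ell_1+\ell_2=\ell}\ \sum_{n_1+n_2=n+1}
{\cal B}_t[K^{\ell_1,n_1},K^{\ell_2,n_2}],\label{flow}
\end{equation}
where
\begin{align*}
{\cal A}_t[K]&=\tbinom{n+2}{2}e^{-tM^2}\sum_{y,z}K(y_1,\dots,y_n,y,z)\,g_t^T(y-z),\\
{\cal B}_t[K,K']&=n_1e^{-tM^2}\,{\rm Sym}\sum_{y,z}K(y_1,\dots,y_{n_1-1},y)\,
g_t(y-z)\,K'(y_{n_1}-z,\dots,y_n-z).
\end{align*}
At $t=0$ the kernels are supported at the origin. The non-zero ones have values
$K^{0,3}=\lambda$, $K^{0,2}=3\lambda\phi$ and, for $\ell\ge1$,
$K^{\ell,1}=r_\ell$ and $K^{\ell,0}=j_\ell$.

The kernels $K^{0,0}$ and $K^{0,1}$ vanish for all $t$. All others have
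{\em degree} $\nu=2\ell+n-1\ge1$. The degree is preserved by ${\cal A}$ and is
additive in ${\cal B}$. So (\ref{flow}) is solved by induction on $\nu$ and, at
fixed $\nu$, on $\ell$. Both inductions below follow this order.

Write $\Sigma K$ for the sum of a kernel over all its arguments. The $K_\infty$
are the connected amputated functions. The conditions defining (\ref{PiJ}) are
therefore equivalent to $K^{\ell,0}_\infty=\Sigma K_\infty^{\ell,1}=0$.

Introduce the scales
\[
t_*=M^{-2}-1,\quad\bar t=\min(t,t_*),\quad\tau=1+\bar t,\quad
\xi=M\sqrt\tau\le1,\quad e_t=e^{-tM^2/2}.
\]
By (\ref{adm}), $\int_0^\infty e_t\,dt/\tau\prec1$. At time $t$ we use the norms
\[
\|K\|_q=\sum_y|K(y)|\Big(1+\frac{\max_i|y_i|}{\sqrt\tau}\Big)^q,\qquad
[K]_q=\begin{cases}\|K\|_q,&n\ne1,\\ \|K*g_{\bar t/2}\|_q,&n=1,\end{cases}
\]
with $\|K\|_q=|K|$ for $n=0$. The weights are submultiplicative and do not
increase with $t$. From (\ref{heat}) and
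$g_t=g_{\bar t/2}*g_{t-\bar t}*g_{\bar t/2}$ we get
\begin{equation}
\|{\cal A}_t[K]\|_q\lesssim e_t\,\frac{1+T\sqrt\tau}{\tau^2}\,\|K\|_q,\qquad
\|{\cal B}_t[K,K']\|_q\lesssim e_t\,[K]_q[K']_q .\label{AB}
\end{equation}

Kernels with $n=1$ are even in $y$ and local at $t=0$. For them,
\begin{equation}
[K_t]_q\lesssim|\Sigma K_t|+\frac1{\tau(t)}\int_0^t\tau(s)\,
\|\partial_sK_s\|_{q+2}\,ds .\label{taylor}
\end{equation}
To see this, let $\delta_0$ be the unit mass at the origin and write
$K_t=\delta_0\Sigma K_t+\int_0^t(\partial_sK-\delta_0\Sigma\partial_sK)\,ds$.
Convolve with $g=g_{\bar t/2}$. By evenness, the integrand involves only
$g(\cdot+y)+g(\cdot-y)-2g$. By (\ref{heat}), this has norm
$\lesssim\tau^{-1}|y|^2(1+|y|/\sqrt\tau)^q$.

The natural size of a kernel is
\[
u_n=\lambda^{(n-1)/2}\tau^{(n-3)/2}\quad(n\text{ odd}),\qquad
u_n=\phi\,u_{n+1}\quad(n\text{ even}).
\]
Since $\lambda\phi^2\tau\le2\xi^2$, we have for $n_1+n_2=n+1$
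\begin{equation}
u_{n+2}=\lambda\tau u_n,\qquad u_{n_1}u_{n_2}\le\frac{u_n}{\tau}\times
\begin{cases}2\xi^2,&n_1,n_2\text{ both even},\\1,&\text{otherwise}.\end{cases}
\label{u}
\end{equation}

\begin{lemma}\label{crit}
Let $M=T=\phi=0$ and $j_\ell=0$, so that $\tau=1+t$ and only odd $n$ occur. There
are numbers $c_\ell$ such that the solution $Q$ of (\ref{flow}) with
$r_\ell=c_\ell\lambda^\ell$ obeys
$[Q_t^{\ell,n}]_q\le A\log^A(2+t)\,\lambda^\ell u_n$ for every $q$.
\end{lemma}

\begin{proof}
We leave powers of $\log(2+t)$ understood. The induction hypothesis, (\ref{AB})
and (\ref{u}) give $\|\partial_tQ^{\ell,n}\|_q\lesssim\lambda^\ell u_n/\tau$. For
$n\ge3$, $u_n$ does not decrease, and we integrate from $0$. For $n=1$ the bound
is $\lambda^\ell/\tau^2$, which is integrable. Define
$c_\ell\lambda^\ell=-\int_0^\infty\Sigma\partial_tQ^{\ell,1}dt$; the right-hand
side is a multiple of $\lambda^\ell$ by counting vertices. Then
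$\Sigma Q_t^{\ell,1}\lesssim\lambda^\ell/\tau$, and (\ref{taylor}) completes the
step.
\end{proof}

We extend $Q$ to even $n$ by
\[
Q^{\ell,n}(y_1,\dots,y_n)=(n+1)\,\phi\sum_yQ^{\ell,n+1}(y_1,\dots,y_n,y).
\]
This is the term linear in $\phi$ under the shift $\eta\to\eta+\phi$, which is
a symmetry of (\ref{pol}). The extended family therefore solves (\ref{flow})
with $M=T=0$, except that the terms with $n_1,n_2$ both even are absent. It
obeys the bound of Lemma \ref{crit}. Its initial data are those of $K$ with
$r_\ell=c_\ell\lambda^\ell$ and $j_\ell=c_\ell\lambda^\ell\phi$.

The difference $E_t=K_t-Q_{\bar t}$ will be measured by
\[
d_0=\xi^2,\qquad d_1=\min(b\xi,\ b^2\xi^2/\lambda),\qquad
d_\ell=b^\ell\xi^2\quad(\ell\ge2).
\]
The special form of $d_1$ leaves room for the thermal mass $\lambda T^2$. From
$d_1\le b\xi$, $\lambda d_1\le b^2\xi^2$ and $\lambda\le b$ one checks that
\begin{equation}
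b^\ell\xi^2\le d_\ell\le b^\ell,\qquad(\lambda^i+d_i)\,d_j\le2d_{i+j}.\label{d}
\end{equation}

\begin{lemma}\label{pert}
Let $(\phi,M,T)$ be admissible. For each $\ell\ge1$ and $n=0,1$, suppose that
either $\Sigma K^{\ell,n}_\infty\prec b^\ell u_n(t_*)$, or $\ell\ge2$ and
$K_0^{\ell,n}=Q_0^{\ell,n}$. Then for all $\ell,n,q$ and $t$,
\begin{equation}
[E_t^{\ell,n}]_q\prec d_\ell u_n,\qquad[K_t^{\ell,n}]_q\prec b^\ell u_n .
\label{Kb}
\end{equation}
\end{lemma}

\begin{proof}
The second bound follows from the first and Lemma \ref{crit}. We claim that the
induction hypothesis implies
\begin{equation}
\|\partial_tE^{\ell,n}\|_q\prec e_t\,d_\ell u_n/\tau .\label{dE}
\end{equation}
For $t>t_*$ we have $d_\ell=b^\ell$ and $\partial_tE=\partial_tK$, so
(\ref{dE}) follows from (\ref{AB}) and (\ref{u}).

For $t<t_*$, use $1-e^{-tM^2}\le\xi^2$ and
\[
\sum_{m\ne0}\Big(1+\frac{|m|}{T\sqrt\tau}\Big)^{-2}
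\lesssim\min(T\sqrt\tau,\,T^2\tau)\le\frac{d_1}{\lambda}.
\]
Together with (\ref{heat}) at $q=2$, these give
\begin{equation}
e^{-tM^2}g^T_t(y)-g_t(y)\lesssim\frac{d_1}{\lambda\tau^2}
\Big(1+\frac{|y|}{\sqrt\tau}\Big)^2,\qquad
\lambda(1+T\sqrt\tau)\lesssim\lambda+d_1 .\label{dg}
\end{equation}
Now subtract the equations for $K$ and $Q$. In units of $u_n/\tau$, the terms
have the following bounds:
\begin{itemize}
\item ${\cal A}$ acting on $E$: $(\lambda+d_1)d_{\ell-1}$;
\item the change in ${\cal A}$, acting on $Q$: $d_1\lambda^{\ell-1}$, by
(\ref{dg}) and Lemma \ref{crit} at $q+2$;
\item ${\cal B}$ with at least one factor $E$: $(\lambda^i+d_i)d_{\ell-i}$;
\item the change in ${\cal B}$ acting on two factors $Q$, and ${\cal B}$ acting
on two even factors $Q$: $\xi^2\lambda^\ell$.
\end{itemize}
By (\ref{d}) each is $\lesssim d_\ell$, which proves (\ref{dE}).

For $n\ge2$ we have $E_0=0$, and $d_\ell u_n$ does not decrease, so we
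integrate from $0$. For $n=0,1$ and $\ell\ge1$, the product
$d_\ell u_n\propto d_\ell/\tau$ does not increase, and it is constant if
$\ell\ge2$. Under the first hypothesis $\Sigma E_\infty\prec b^\ell u_n(t_*)$,
and we integrate $\Sigma E$ from $\infty$. Under the second we integrate it from
$0$. Either way $\Sigma E_t\prec d_\ell u_n$. For $n=1$, the last term of
(\ref{taylor}) is $\prec d_\ell/\tau$, because $d_\ell$ does not decrease.
\end{proof}

With the IR conditions imposed at every order, (\ref{Kb}) at $t=0$ reads
\begin{equation}
\Pi_\ell\prec M^2b^\ell,\qquad J_\ell\prec\phi M^2b^\ell\qquad(\ell\ge2).
\label{all}
\end{equation}
No power of $\alpha$ or of the cutoff is left over. In particular, for $L\ge2$ a
solution of the $(L-1)$-loop gap equation already satisfies the hypothesis of
Theorem \ref{main}.

\head{Beyond the loop expansion}

We now compare the truncated series with the functional integral. For the moment
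let $m_c^2$ in (\ref{mu}) stand for any fixed function of $\lambda$ with
asymptotic series $\sum c_\ell\lambda^\ell$. Such functions exist by Borel's
lemma. We show at the end that the exact critical mass is one of them.

Assume the hypotheses of Theorem \ref{main}, and fix $N>L$. We choose the
initial data of (\ref{flow}) by the conditions
\[
K_\infty^{\ell,0}=0\ \ (\text{all }\ell),\qquad
\Sigma K^{\ell,1}_\infty=0\ \ (\ell<L),\qquad
\Sigma K_\infty^{L,1}=-D_L,\qquad r_\ell=c_\ell\lambda^\ell\ \ (\ell>L).
\]
Lemma \ref{pert} applies. Kernels of degree below $2L$ are the same as before, so
$r_1,\dots,r_{L-1}$ and $j_1,\dots,j_L$ are those of (\ref{PiJ}), while $r_L$ is
lowered by $D_L$. With $m_N^2=-\mu^2+\sum_{\ell\le N}c_\ell\lambda^\ell$, we have
\begin{equation}
\sum_{\ell\le N}r_\ell=m_N^2+3\lambda\phi^2-M^2,\qquad
\tilde h\equiv m_N^2\phi+\lambda\phi^3-\sum_{\ell\le N}j_\ell
=h_L+\Ot(\phi M^2b^{L+1}).\label{ht}
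\end{equation}
The first relation is (\ref{gap}), and the second follows from (\ref{Kb}) at
$t=0$.

Take $|\epsilon|\le M$ with $\phi+\epsilon>v$, and set the source to its exact
value $h=V'(\phi+\epsilon)$. On $\Omega$ put $\Phi=\phi+\epsilon+\eta$ and
$U=S-\frac12(\eta,C^{-1}\eta)$. From now on $F_t=\nabla U_t$ is exact.

Let $(\eta_t)_{t\ge0}$ be the centred Gaussian process with independent
increments and covariance $\int_t^\infty\dot C_s\,ds$ at time $t$. Reweight its
law by $e^{-U(\eta_0)}$ and normalize. Then $\eta_0$ is the interacting field.
For $s\le t$,
\begin{equation}
\av{X(\eta_s)\,|\,\eta_t}=e^{U_t}\,G_{s,t}*\big(Xe^{-U_s}\big)(\eta_t),
\label{cond}
\end{equation}
where $G_{s,t}$ is the Gaussian measure of covariance $\int_s^t\dot C$. In
particular $F_t(\eta_t)=\av{F_0(\eta_0)|\eta_t}$. We denote by $|\cdot|_p$ the
$L^p$ norm at one site under this translation-invariant law.

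\begin{lemma}\label{mom}
Let $\sigma^2=b/(\lambda\tau)$. For each $p<\infty$ and all large enough
$\Omega$, we have $|\eta_t+\epsilon|_p\lesssim\sigma$ for all $t$.
\end{lemma}

\begin{proof}
Reweighting does not change the law of $\eta_t$ given $\eta_0$. That law is
Gaussian, with mean $\dot C_t\eta_0$ and variance at most
$\Gamma_t+1/(|\Omega|M^2)$, where
\[
\Gamma_t=\frac1{|\Omega|}\sum_{k\ne0}\frac{e^{-\bar t\hat k^2}}{\hat k^2}
\ \longrightarrow\ \int_{\bar t}^\infty g^T_s(0)\,ds
\lesssim\frac1\tau+\frac T{\sqrt\tau}\le\sigma^2 .
\]
The convergence is uniform in $t$, since $\Gamma_t$ is monotone and $\bar t$
ranges over a compact interval.

Let $\bar\Phi$ be the average of $\Phi$ over $\Omega$. By (b),
$\dot C_t(\Phi-\bar\Phi)$ is sub-Gaussian with variance parameter at most
$\Gamma_t$. Next, $\av{e^{h'|\Omega|\bar\Phi}}=Z(h+h')/Z(h)$ and
$w'(h)=\phi+\epsilon$. The exponential Chebyshev inequality then gives
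$\bar\Phi\to\phi+\epsilon$ in every $L^p$. Finally $|\epsilon|\le M\le\sigma$.
\end{proof}

Let $P_t(\eta)$ be the series (\ref{formal}), truncated at degree $2N$ and
evaluated at $\eta+\epsilon$. Put $R_t=F_t-P_t$. By (\ref{ht}),
\begin{equation}
R_0=\delta+(m_0^2-m_N^2)\,\Phi,\qquad\delta\equiv\tilde h+M^2\epsilon-h .
\end{equation}
The number $\delta$ is what we want to bound. The other term has $L^p$ norm
$\lesssim\lambda^{N+1/2}$.

Take $X=P_s$ in (\ref{cond}), differentiate in $s$, and integrate from $0$ to
$t$. This is legitimate because the integrals are finite-dimensional and $U$ is a
polynomial bounded below. The derivative is the conditional expectation of
${\cal H}_s[P]+(\nabla P_s,\dot C_sR_s)$, so
\begin{equation}
R_t=\av{R_0|\eta_t}-\int_0^t
\big\langle\,{\cal H}_s[P]+(\nabla P_s,\dot C_sR_s)\,\big|\,\eta_t\big\rangle\,ds .
\label{R}
\end{equation}
Here each function is evaluated on the field with the same time index. This is
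the remainder equation used in \cite{GM} for the sine-Gordon model.

We need three estimates. Each follows from H\"older's inequality,
Lemmas \ref{pert} and \ref{mom}, and the relation
$b^\ell u_n\sigma^{n-1}\lesssim b^{\nu/2}/\tau$.

{\em The source term.} By (\ref{flow}), all terms of degree at most $2N$ cancel
in ${\cal H}_s[P]$. There remain finitely many ${\cal B}$ terms of higher
degree, whose $L^p$ norm is $\prec e_sb^N\sigma/\tau^2$. There is also a
finite-volume term, because on $\Omega$ the heat kernel in ${\cal A}$ is
periodized in all four directions. That kernel is at most $1$ and tends
pointwise to $g^T_s$. By dominated convergence this term drops out of (\ref{R})
as $\Omega$ grows.

{\em The linear term.} In $(\nabla P_s,\dot C_sR_s)$ the $n=1$ kernels are
convolved with $g_s$, so the norm $[\,\cdot\,]_0$ applies. Every kernel has
$\nu\ge1$, hence
\[
|(\nabla P_s,\dot C_sR_s)|_p\prec e_s\,\tau^{-1}\sqrt b\;|R_s|_{2p}.
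\]

{\em A crude bound.} Integrating (\ref{flow}) gives
$\|K_t^{\ell,1}\|_0\prec1$. Hence $|P_t|_p\prec\lambda^{-1/2}$. Since
$F_t-\delta=\av{P_0+R_0-\delta\,|\,\eta_t}$, also
$|R_t-\delta|_p\prec\lambda^{-1/2}$.

Put $\rho_p=\limsup_\Omega\sup_t|R_t-\delta|_p$. The three estimates and
(\ref{R}) give
\begin{equation}
\rho_p\prec b^N\lambda^{-1/2}+\sqrt b\,\big(|\delta|+\rho_{2p}\big),\qquad
\rho_p\prec\lambda^{-1/2}.
\end{equation}
We use the first inequality $2N$ times and then the second. Only finitely many
moments enter, and the result is
$\rho_1\prec b^N\lambda^{-1/2}+\sqrt b\,|\delta|$.

On the other hand, $\av{\nabla S}=0$ gives $\av{F_t}=\av{F_0}=-M^2\av{\eta_0}$.
This tends to zero with growing volume, by our choice of $h$. Letting
$t\to\infty$ in $\av{R_t}$, so that $\eta_t\to0$, we find
$|\delta+P_\infty(0)|\le\rho_1$. Our conditions at $t=\infty$ and (\ref{Kb}) give
\[
P_\infty(0)=\sum_{\nu\le2N}\epsilon^n\,\Sigma K_\infty^{\ell,n}
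\prec|\epsilon|\big(|D_L|+M^2b^{L+1}\big)+\epsilon^2 .
\]
Since $b\le2\lambda^{1/\kappa}$, the term $\sqrt b\,|\delta|$ can be absorbed,
logarithms included. We arrive at
\begin{equation}
V'(\phi+\epsilon)-\tilde h-M^2\epsilon\ \prec\
|\epsilon|\big(|D_L|+M^2b^{L+1}\big)+\epsilon^2+b^N\lambda^{-1/2}.\label{key}
\end{equation}

Let $\omega=\lambda^{2\kappa+L+1}$, so that $\omega\le M^2b^{L+1}$. Choose $N$,
depending only on $\kappa$ and $L$, with $b^N\lambda^{-1/2}\lesssim\omega^2$. At
$\epsilon=0$, (\ref{key}) and (\ref{ht}) prove (\ref{V1}) for $\phi\ge\omega$. If
$\phi\ge v+\lambda^\kappa$ we may also take $\epsilon=\pm\omega$. The forward and
backward difference quotients of $V'$ are then
$M^2+\Ot(|D_L|+M^2b^{L+1})$. They bracket $V''(\phi)$ because $V'$ is convex, and
this proves (\ref{V2}).

\head{Small fields}

To keep the factor $\phi$ in the error down to $\phi=0$ we need one more
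inequality. It is of the type obtained from the random-walk representation in
\cite{BFS,FFS}, and we derive it in the form we need.

\begin{lemma}\label{rw}
If $v<\phi_1<\phi_2$, then
$0\le V'(\phi_2)/\phi_2-V'(\phi_1)/\phi_1\le3\lambda\phi_2^2$.
\end{lemma}

\begin{proof}
The lower bound follows from the concavity of $w'$. For the upper bound, work
on $\Omega$ with $h>0$ and $\phi=\av{\Phi_x}$. For ${\bf s}=(s_y)\ge0$, replace
$\Phi_y^2$ by $\Phi_y^2+2s_y$ in the mass and quartic terms of $S$. This defines
$Z({\bf s})$ and $\av{\cdot}_{\bf s}$.

Integration by parts shows that $f(x,{\bf s})=Z({\bf s})\av{\Phi_x}_{\bf s}$
obeys $(\Delta_x+\partial/\partial s_x)f=-hZ({\bf s})$. The operator on the left
generates the continuous-time random walk together with its local times
${\bf l}_t$, whose sum over sites is $t$. Since $f$ has Gaussian decay in
${\bf s}$,
\begin{equation}
Z({\bf s})\av{\Phi_x}_{\bf s}=h\int_0^\infty dt\;\mathbb E_xZ({\bf s}+{\bf l}_t).
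\label{walk}
\end{equation}
The Griffiths inequalities give $\av{\Phi_y}_{\bf s}\le\phi$. Using GHS twice,
\[
\partial_h\av{\Phi_y^2}_{\bf s}\le2\av{\Phi_y}_{\bf s}\,\partial_h\av{\Phi_y}_{\bf s}
\le2\av{\Phi_y}_{\bf s}^2/h\le2\phi^2/h .
\]
Now $\partial_h\partial_{s_y}\log Z({\bf s})=-\lambda\partial_h\av{\Phi_y^2}_{\bf s}$,
so $-\partial_h\log[Z({\bf l}_t)/Z]\le2\lambda t\phi^2/h$. Differentiating
(\ref{walk}) at ${\bf s}=0$,
\[
-\partial_h\frac\phi h\le\frac{2\lambda\phi^2}{h}\int_0^\infty dt\;t\;
\mathbb E_x\frac{Z({\bf l}_t)}{Z}\le\frac{2\lambda\phi^2}{h}\Big(\frac\phi h\Big)^2 .
\]
In the last step we split the walk at an intermediate time, applied (\ref{walk})
to each piece, and used $\av{\Phi_y}_{\bf s}\le\phi$ again.

For $Y=h/\phi$ this reads $\partial_hY^3\le6\lambda h$. Integrating and taking the
infinite-volume limit gives
$Y_2^2(Y_2-Y_1)\le Y_2^3-Y_1^3\le3\lambda\phi_2^2Y_2^2$.
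\end{proof}

Now let $v<\phi<\omega$. At fixed $M$ and $T$, the quantities $\Pi_\ell$ and
$J_\ell/\phi$ are polynomials of bounded degree in $\lambda\phi^2/M^2$. By
(\ref{one}) and (\ref{all}) they are $\prec1$ on $[0,2]$, and hence so are their
coefficients. Replacing $\phi$ by $\omega$ therefore changes $D_L$ and $h_L/\phi$
by $\Ot(\lambda\omega^2/M^2)=\Ot(\omega)$. By Lemma \ref{rw} it changes $V'/\phi$
by at most $3\lambda\omega^2$. So (\ref{V1}) at $\omega$ implies (\ref{V1}) at
$\phi$. This proves Theorem \ref{main}, apart from the identification of $m_c^2$.

\head{The transition}

\begin{theorem}\label{phase}
Let $2M_*^2\le|\MD_0^2|\le1/10$.
\begin{enumerate}
\item[(i)] If $\MD_0^2>0$, then $v=0$.
\item[(ii)] If $\MD_0^2<0$, then $\lambda v^2=|\MD_0^2|\,[1+\Ot(b)]$, with $b$
evaluated at $M^2=|\MD_0^2|$.
\item[(iii)] For every $L$, and every $\phi\ge v$ with $\MD^2(\phi)\le1/2$, the gap
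equation $D_L=0$ has an admissible solution $M^2=\MD^2(\phi)[1+\Ot(b)]$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{one}), the choice $M=\MD(\phi)$ has $D_1\prec M^2b$. Whenever it is
admissible and $\phi>v$, Theorem \ref{main} gives
\begin{equation}
V'(\phi)/\phi=\MD_0^2+\lambda\phi^2+\Ot\big(\MD^2(\phi)\,b\big).\label{lead}
\end{equation}
The field equation and (a) give
$h=m_0^2\phi+\lambda\av{\Phi^3}\ge m_0^2\phi+\lambda\phi^3$. Hence
$\lambda v^2\le|\MD_0^2|+O(\lambda)$, and $\MD^2(v)<1/2$.

In case (i), the right-hand side of (\ref{lead}) is at least $\MD_0^2/2$ as
$\phi\downarrow v$. Since $V'(v^+)=0$, this forces $v=0$.

In case (ii), consider the point $\lambda\phi^2=\frac23|\MD_0^2|$. There
$\MD^2=|\MD_0^2|$ is admissible, and the right-hand side of (\ref{lead}) is
negative. Since $V'>0$ beyond $v$, we must have
$\lambda v^2\ge\frac23|\MD_0^2|$. So (\ref{lead}) holds as $\phi\downarrow v$, and
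its left-hand side tends to zero. This gives (ii).

In both cases, $\phi\ge v$ implies $\MD^2\ge|\MD_0^2|$ and
$\lambda\phi^2\le\frac23\MD^2$. Every $M^2$ between $\MD^2/2$ and $2\MD^2$ is
then admissible. On this interval $D_L=M^2-\MD^2+\Ot(M^2b)$, by (\ref{one}) and
(\ref{all}). The intermediate value theorem gives (iii).
\end{proof}

By the Griffiths inequalities, $v$ does not decrease with $\mu^2$. At $T=0$ we
have $\MD_0^2=-\mu^2$, so (i) and (ii) place the critical point at
$|\mu^2|\le2\lambda^{2\kappa}$. As $\kappa$ is arbitrary, the exact critical mass
has the asymptotic series $\sum c_\ell\lambda^\ell$. It may therefore be used in
(\ref{mu}), and both theorems hold as stated.

For $\kappa>2$ and $T\ge\lambda^{\kappa-1}$, the same argument puts the onset of
symmetry breaking at
\begin{equation}
\mu^2=\frac{\lambda T^2}{4}\Big[1+O(\lambda^{1-2/\kappa})+O(T^2)\Big].\label{Tc}
\end{equation}
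The last term is a lattice artifact, since $T$ is measured in units of the
cutoff. Equation (\ref{Tc}) is the critical temperature of \cite{W}, now as a
statement about the exact theory. It excludes a relative correction of order
$\sqrt\lambda$.

\head{Comparison with other approaches}

The potential itself is obtained by integrating (\ref{V1}). In the regime of
\cite{Q} one has $\MD^2\sim\lambda T^2$, $\phi\lesssim T$ and
$\beta\sim\sqrt\lambda$. There, up to a constant,
\begin{equation}
V(\phi)=\int_v^\phi h_L\,d\phi'+\Ot\big(T\MD^3\beta^L\big)\qquad\text{for every }L .
\end{equation}
The formula of \cite{Q} is meant to reach order $T\MD^3\beta$, with the
logarithms omitted. We see that no order requires a momentum-dependent gap
equation. A constant mass is enough, provided that the subtracted self-energies
are kept as insertions.

The case $L=1$, with $M$ solving $D_1=0$, is partial dressing \cite{BBH}. For
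$L=2$, the two terms of (\ref{two}) are the known lollipop and overlap
corrections. Indeed, for continuum zero modes
$\int_kC^2B(k)=T^2/(96\pi^2M^2)$ and $B(0)^2=T^2/(64\pi^2M^2)$, whose ratio is
the overlap factor $2/3$ of \cite{BBH,LWZ}. The sunset $H$ contains the term
$T^2\log(T/M)/16\pi^2$ that is kept in \cite{AE} and dropped from the IR
prescription of \cite{Q}. Hybrid partial dressing \cite{HPD} and the
variational scheme of \cite{LWZ} work at this order, and also treat several
fields. We claim no novelty for these low-order terms, or for subtracting the
thermal self-energy at zero momentum \cite{BM}. What is new is the uniform bound
(\ref{all}) and, above all, the comparison with the exact theory in
Theorems \ref{main} and \ref{phase}.

On the rigorous side, Ref.~\cite{KMR} proves that the massive thermal theory is
renormalizable order by order. King and Yaffe \cite{KY} prove symmetry
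restoration on the lattice, with a bound that does not determine $T_c$ in the
continuum regime. Remainder bounds are known for $\phi^4$ theory in two and three
dimensions, see {\em e.g.} \cite{BF}. In four dimensions, constructive
renormalization group methods control the critical point and the symmetric phase
at zero physical temperature \cite{RG}. Our proof borrows the remainder equation
from \cite{GM}. It borrows the use of Gaussian domination as an a priori bound
from low-temperature expansions of spin systems \cite{BFLLS}. Combining the two
avoids any cluster expansion or large-field analysis, and treats both phases at
once.

To summarize, resummation with the IR gap equation gives an asymptotic expansion
of the exact effective potential, to all orders and with all modes dressed. The
result has the following limits. We have not evaluated the constants, so it gives
no numerical error bar at a given $\lambda$. The cutoff can be any power of
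$1/\lambda$, but it is not removed at fixed coupling. The expansion is not
controlled in the critical region $\beta\gtrsim1$, and nothing is said about
metastable states with $|\phi|<v$. Theories with several scalars, fermions or
gauge fields are not covered.

\end{document}
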